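# A short proof that finding missing items requires strong randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Missing Item Finding, a streaming algorithm reads $\ell$ elements of $\{1,\ldots,n\}$ and must always name an element it has not read. Chakrabarti and Stoeckl proved that an adversarially robust algorithm that pays for the random bits it remembers needs $\Omega(\ell^{\frac{15}{32}\log_n\ell})$ bits of space, at error $\ell/(2^7n)$. We give a short, self-contained proof of the full form of their theorem. It uses Jensen's inequality, one potential function, and an induction. The same proof gives a stronger bound that matches their algorithm up to $\mathrm{polylog}(n)$ factors, as they suspected was possible. We also give a one-page proof of a stronger form of their pseudo-deterministic lower bound.

## 1 Introduction

A streaming algorithm that wants to reuse a random bit must store it, unless it has a *random oracle*: a long random string that it can reread for free. When the stream is fixed in advance, an oracle saves little space, by Newman's argument [New91]. Matters change when an adversary chooses each input after seeing the earlier outputs.

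The problem that exhibits the difference is Missing Item Finding, or $\mathrm{MIF}(n,\ell)$. Its input is a stream of $\ell$ items from $[n]=\{1,\ldots,n\}$, with repetitions allowed. After each item, the algorithm must output a member of $[n]$ that has not yet appeared. At $\ell=\sqrt n$, polylogarithmic space suffices against an adaptive adversary if an oracle is available [Sto23]. The main theorem of Chakrabarti and Stoeckl [CS24] shows that polynomial space is necessary without one. Their proof is intricate, and it leaves a polynomial gap to their upper bound.

> *Is there an elementary argument for this separation, and can it give the right exponent?*

We answer both questions affirmatively.

### 1.1 Groundwork for Our Results

We use the models of [CS24]. A $z$-bit algorithm is a machine with a set $\Sigma$ of at most $2^z$ states, which makes one transition per input item.

- *Random tape.* The initial state may be random, and each transition may use fresh random bits. The output is a fixed function of the state.
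- *Random seed.* This is the special case in which the transitions are deterministic.
- *Random oracle.* The algorithm is a distribution over deterministic $z$-bit machines.

There are two relevant meanings of "error $\delta$."

- *Adversarially robust.* Against every adversary that chooses inputs based on earlier outputs, the probability that some output is incorrect is at most $\delta$. By averaging and padding, this also covers randomized adversaries and those that send fewer than $\ell$ items.
- *Pseudo-deterministic.* Each stream has a correct canonical output, which the algorithm produces with probability at least $1-\delta$.

### 1.2 Our Results

Our main contribution is a new proof of the following statement, which is Theorem 4.8 of [CS24].

> **Result 1.** For $\delta\le \ell/(2^7n)$, adversarially robust random tape algorithms for $\mathrm{MIF}(n,\ell)$ need space
> $$\Omega\Big(\max_{k\in\mathbb N}\big(\ell^{k+1}/n\big)^{2/(k^2+3k-2)}\Big)=\Omega\big(\ell^{\frac{15}{32}\log_n\ell}\big).$$

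Estimating one parameter differently at the end of the proof closes the gap to the known upper bound. Define
$$M:=\max_{k\in\mathbb N}\big(\ell^{k+1}/n\big)^{2/(k^2+k)}.$$

> **Result 2.** The same algorithms need $\Omega(M/(\log n)^{1/3})$ space. For $\delta=1/\mathrm{poly}(n)$, this is tight up to $\mathrm{polylog}(n)$ factors.

At $\ell=\sqrt n$, for example, the complexity is $\widetilde\Theta(\ell^{1/3})$, whereas Result 1 gives $\Omega(\ell^{1/4})$. A separate short argument recovers and improves the other two lower bounds of [CS24].

> **Result 3.** Pseudo-deterministic random oracle algorithms for $\mathrm{MIF}(n,\ell)$ with error at most $1/n$ need $\Omega(\ell/\log(2n/\ell)+\sqrt\ell)$ space.

The table compares the lower bounds at $\delta=1/n^2$.

| Model | [CS24] | This paper | Reference |
|---|---|---|---|
| Robust, random tape | Result 1 | Results 1 and 2 | Theorem 4.6 |
| Pseudo-deterministic | $\frac{\ell}{\log^2(2n/\ell)}+(\ell\log n)^{1/4}$ | $\frac{\ell}{\log(2n/\ell)}+\sqrt\ell$ | Theorem 5.2 |
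| Robust, random seed | $\frac{\ell^2}{n}+\frac{\sqrt\ell}{(\log n)^{3/2}}+\ell^{1/5}$ | $\frac{\ell^2}{n}+\frac{\sqrt\ell}{\log n}+\ell^{1/4}$ | Corollary 5.3 |

### 1.3 Related Work

Ben-Eliezer, Jayaram, Woodruff and Yogev [BJWY20] formalized adversarially robust streaming. Chakrabarti, Ghosh and Stoeckl [CGS22] introduced the AVOID problem, whose lower bound says that a short message cannot identify many items missing from a random set. Our Lemma 3.1 is a version of this principle. Stoeckl [Sto23] combined AVOID with the *echo* adversary, which feeds each output back as an input, to prove an $\Omega(\ell^2/n)$ bound for MIF.

The closest work is [CS24], and we know of no other route to Result 1. We keep three of its ideas: defining a state's "safe" outputs by conditional probabilities, using observed outputs to eliminate candidate safe sets, and recursing on shorter streams. Our elimination rule is a weighted form of the halving algorithm of online learning [Lit88, LW94]. Its use of an exponential potential to control irrevocable choices is in the spirit of online set cover [AAABN09].

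For pseudo-deterministic algorithms, Magen [Mag24] gave a short proof of an $\Omega(\ell/\log^2n)$ bound, under the extra assumption that the algorithm reports failure instead of ever answering incorrectly. Section 5 needs no such assumption. It takes its division of the stream into intervals from [Sto23, CS24], and its base case from [CS24]. It also uses the standard device of a union bound over the queries made to the canonical function, as in [GGMW20].

## 2 Technical Overview

### 2.1 Random Tape Lower Bound (Results 1 and 2; Theorem 4.6)

**The earlier proof.** After a random prefix, an algorithm must keep its outputs in a small safe set that depends on its hidden state. The adversary of [CS24] searches for this set. In each phase, either some sub-adversary is likely to halve the list of candidates, or the algorithm can be converted into one for a smaller instance that is allowed to abort. The analysis tracks aborts and mistakes separately. It uses Azuma's inequality, a Chernoff bound under negative association, and the AVOID lower bound.

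**A different induction hypothesis.** We keep the algorithm and the universe fixed, and build stronger and stronger attacks. The hypothesis is roughly this:

> Given any $2^z$ sets of size $w$, an adversary can use $t$ inputs to make the algorithm leave every one of them.

Echoing achieves $w=t$. The hypothesis handles the safe sets of all states at once, so the adversary never has to find the right one. This removes the case distinction and the aborting algorithms.

**Growing $w$.** Send a sparse random sample of a large set $W$. The safe part of $W$ is now small, so the hypothesis lets us force an output outside $W$. Repeat this $4z$ times, each time adding to $W$ the items most popular among the sets not yet left. A potential falls by a factor of $2/3$ in *every* completed round, so no concentration bound is needed.

The set $W$ only grows, so samples sent in early rounds remain useful in later ones. This is the source of the improved exponent.

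### 2.2 Pseudo-Deterministic Lower Bound (Result 3; Theorem 5.2)

The procedure in [CS24] gathers outputs over all continuations of a stream, and uses random thresholds to filter out errors. Ours makes just two recursive calls: it collects a set of outputs, sends a sample of that set, and collects again. It examines only polynomially many streams, so with good probability it meets no errors at all.

## 3 Preliminaries

**Notation.** Logarithms are base 2, $\mathbb N=\{1,2,\ldots\}$, and $\circ$ denotes concatenation. We assume $2\le\ell<n$, the other cases being trivial. We round the space bound $z$ up to an integer. All constants hidden in our lower bounds are absolute.

### 3.1 A Useful Lemma

Consider an adversary in an interaction of bounded length. To *sample a block*, it chooses a nonempty set of at most $b$ items, disjoint from its earlier blocks, and sends one uniformly random member of that set. The choice of block may depend on the past, and other items may be sent between samples. Write $W$ for the union of the blocks and $X$ for the set of sampled items.

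**Lemma 3.1.** *Let $E$ be an event of positive probability and $H$ a fixed set. Suppose that $H\subseteq W$ whenever $E$ occurs, and that $\Pr[i\in X\mid E]\le 1/(4b)$ for all $i\in H$. Then $\Pr[E]\le 2^{-|H|/(4b)}$.*

*Proof.* Follow the quantity $Z=2^{|H\cap W|/(2b)-|H\cap X|}$, which starts at 1. Sampling a block $B$, with $x=|H\cap B|/(2b)$, multiplies $Z$ by a factor whose conditional expectation is
$$2^x\Big(1-\frac{|H\cap B|}{2|B|}\Big)\le 2^x(1-x)\le1.$$
So $\mathbb E Z\le1$ at the end. Given $E$, the exponent of $Z$ has mean at least $|H|/(4b)$. By Jensen's inequality,
$$1\ge\Pr[E]\cdot\mathbb E[Z\mid E]\ge\Pr[E]\cdot2^{|H|/(4b)}.\qquad∎$$

## 4 The Random Tape Lower Bound

Fix a robust $z$-bit random tape algorithm $\mathcal A$ for $\mathrm{MIF}(n,\ell)$ with error $\delta\le\ell/(2^7n)$. Set
$$\lambda:=\min(z,\lceil\log n\rceil),\qquad \beta:=\lceil 2n/\ell\rceil\le 3n/\ell .$$
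Each state has one output, so $\mathcal A$ has at most $2^\lambda$ possible outputs. It has more than $\ell$ of them, since otherwise one stream could contain them all. Hence $\ell<2^\lambda\le2^z$.

### 4.1 Setup and Base Case

An *attack of length $t$* is a randomized adversary that can be launched with $\mathcal A$ in any state. It sees the current output and then sends at most $t$ items, seeing the output after each. We call all of these *its outputs*. It uses fresh coins and sees nothing else.

The event $\mathsf{mistake}$ occurs if one of its outputs equals an item that the attack itself sent earlier. Given a family $\mathcal F$ of sets, the event $\mathsf{trapped}$ occurs if there is no mistake and a single member of $\mathcal F$ contains all the attack's outputs.

**Definition 4.1.** Let $t\in\mathbb N$ and $w\ge0$. The pair $(t,w)$ is *feasible* if the following holds. For every distribution $\mathcal D$ on $\Sigma$, and every family $\mathcal F$ of at most $2^z$ subsets of $[n]$ of size at most $w$, some attack of length $t$ satisfies
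$$\Pr[\mathsf{trapped}]\le \frac t\ell+4\beta\Pr[\mathsf{mistake}]\tag{1}$$
when launched from a state drawn from $\mathcal D$.

Decreasing $w$ clearly preserves feasibility.

**Lemma 4.2 (Base case).** *The pair $(t,t)$ is feasible for every $t\in\mathbb N$.*

*Proof.* Echo the current output $t$ times. If there is no mistake, the $t+1$ outputs are distinct. So $\mathsf{trapped}$ never occurs. ∎

### 4.2 The Induction Step

**Lemma 4.3 (Induction lemma).** *If $(t,w)$ is feasible and $t\le\ell/2$, then*

*(a) $w<12z\beta$, and*

*(b) the pair $\big(8zt,\ tw/(48\lambda)\big)$ is feasible.*

Both parts rest on forcing $\mathcal A$ out of a set that has been sampled.

**Leaving a sampled set.** Suppose an adversary interacts with $\mathcal A$, started from any distribution, and samples blocks of size at most $b$, producing $W$ and $X$ as in Section 3.1. It then pauses and launches an attack. Call the outcome

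- $\mathsf{wrong}$ if the attack has a mistake or an output in $X$;
- $\mathsf{stuck}$ if it is not wrong and all the attack's outputs lie in $W$.

Any blocks sampled inside the attack are its own, and do not count toward $W$ or $X$.

**Lemma 4.4.** *Let $(t,w)$ be feasible and $b\le\beta$. Let $E$ be an event of positive probability, determined by the run up to the pause, on which $W$ is a fixed set. Then some attack of length $t$, launched when $E$ occurs, satisfies*
$$\Pr[E\wedge\mathsf{stuck}]\le\frac t\ell\Pr[E]+4\beta\Pr[E\wedge\mathsf{wrong}]+2^{z-w/(4b)}.\tag{2}$$

*Proof.* Let $\rho$ be the state at the pause. For each state $\sigma$ with $\Pr[E\wedge\rho=\sigma]>0$, define the safe set
$$H_\sigma:=\Big\{i\in W:\ \Pr[i\in X\mid E\wedge\rho=\sigma]\le\frac1{4b}\Big\}.$$
Take the attack given by Definition 4.1, where $\mathcal D$ is the law of $\rho$ given $E$, and $\mathcal F$ consists of the sets $H_\sigma$ of size at most $w$. If $E\wedge\mathsf{stuck}$ occurs, then so does one of the following three events.

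- *$E$ occurs and $|H_\rho|>w$.* Apply Lemma 3.1 to each event $E\wedge\rho=\sigma$ with $|H_\sigma|>w$. The total probability is at most $2^{z-w/(4b)}$.

- *$E\wedge\mathsf{trapped}$.* By (1), this has probability at most $\frac t\ell\Pr[E]+4\beta\Pr[E\wedge\mathsf{mistake}]$.

- *$E$ occurs, the attack has no mistake, and one of its outputs lies in $W\setminus H_\rho$.* Call this event $U$, and let $Y$ be the first such output. Condition on $E\wedge\rho=\sigma$. The attack's transcript then determines $U$ and $Y$. It is also independent of $X$, because a random tape algorithm depends on its past only through its state. Since $Y\in W\setminus H_\sigma$, each transcript in $U$ has $Y\in X$ with probability more than $1/(4b)$. Averaging gives $\Pr[U]\le4\beta\Pr[U\wedge Y\in X]$.

The events $E\wedge\mathsf{mistake}$ and $U\wedge Y\in X$ are disjoint, and each implies $E\wedge\mathsf{wrong}$. Adding the three bounds gives (2). ∎

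*Proof of Lemma 4.3(a).* Partition $[n]$ into at most $\lceil\ell/2\rceil$ blocks of size at most $\beta$, and sample each. Then apply Lemma 4.4 with $b=\beta$ and $E$ the sure event. At most $\ell$ items are sent in all, so $\Pr[\mathsf{wrong}]\le\delta$. Since $W=[n]$, every outcome is wrong or stuck. Thus
$$1-\delta\le\tfrac12+4\beta\delta+2^{z-w/(4\beta)}.$$
As $(4\beta+1)\delta\le13/128$, the last term exceeds $1/4$. Hence $w<4\beta(z+2)\le12z\beta$. ∎

**Leaving every set in a family.** For part (b), we apply Lemma 4.4 repeatedly to a growing set $W$.

*Proof of Lemma 4.3(b).* If $w<24z\lambda$, then $tw/(48\lambda)\le8zt$, and Lemma 4.2 suffices. Otherwise, put
$$b:=\Big\lfloor\frac{w}{24z\lambda}\Big\rfloor\ge\frac{w}{48z\lambda},\qquad m:=tb.$$
Part (a) gives $b\le\beta$. Since $zm\ge tw/(48\lambda)$, it is enough to show that $(8zt,zm)$ is feasible.

Fix $\mathcal D$ and a family $\mathcal F$ of at most $2^z$ sets of size at most $zm$. Our attack maintains the union $W$ of its blocks and a subfamily $\mathcal G\subseteq\mathcal F$. These determine weights on sets and on items:
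$$\mathrm{wt}(H):=2^{|H\setminus W|/m},\qquad \mathrm{wt}(i):=\sum_{H\in\mathcal G:\ i\in H}\mathrm{wt}(H).$$

> **Listing 1.** Start with $W=\varnothing$ and $\mathcal G=\mathcal F$. For $h=1,\ldots,4z$:
>
> 1. Let $B$ consist of the $m$ heaviest items of $[n]\setminus W$, or all of them if fewer remain. Break ties by index.
> 2. Split $B$ into at most $t$ blocks of size at most $b$, and sample each. This adds $B$ to $W$.
> 3. Launch the attack of Lemma 4.4 for the event $E(y_1,\ldots,y_{h-1})$ that round $h$ is reached with these values recorded.
> 4. If the outcome is wrong or stuck, halt.
> 5. Record as $y_h$ that attack's first output outside $W$. Delete from $\mathcal G$ all sets not containing $y_h$.

The values $y_1,\ldots,y_{h-1}$ determine $W$ at line 3, so Lemma 4.4 applies. The attacks in line 3 are chosen in order of $h$, each from the law of the run that precedes it. The total length is at most $4z\cdot2t=8zt$.

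*Completing all rounds rules out $\mathsf{trapped}$.* Let $\Phi=\sum_{H\in\mathcal G}\mathrm{wt}(H)$, which is initially at most $4^z$. Consider a completed round that changes $\Phi$ to $\Phi'$. Using $\mathcal G$ and the weights from the start of that round, let
$$S:=\frac1m\sum_{i\in B}\mathrm{wt}(i)=\sum_{H\in\mathcal G}\mathrm{wt}(H)\frac{|H\cap B|}{m}.$$
The item $y_h$ was available in line 1 and was not chosen, so $|B|=m$ and $\mathrm{wt}(y_h)\le S$. Only sets containing $y_h$ survive, and their weights do not increase. Hence $\Phi'\le S$. Also, since $2^{-x}\le1-x/2$ on $[0,1]$,
$$\Phi'\le\sum_{H\in\mathcal G}\mathrm{wt}(H)\,2^{-|H\cap B|/m}\le\Phi-\frac S2.$$
Together these give $\Phi'\le\frac23\Phi$. After $4z$ completed rounds, $\Phi\le4^z(2/3)^{4z}=(64/81)^z<1$. Every set has weight at least 1, so $\mathcal G$ is then empty. That is, each member of $\mathcal F$ omits some output $y_h$.

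*Adding up the probabilities.* A wrong round is a mistake of the whole attack. So $\mathsf{trapped}$ can occur only if some round is stuck. Sum (2) over all events $E=E(y_1,\ldots,y_{h-1})$ of positive probability with $h\le4z$, noting three facts.

- The probabilities $\Pr[E]$ sum to at most $4z$.
- The events $E\wedge\mathsf{wrong}$ are disjoint, by line 4, and each implies $\mathsf{mistake}$.
- There are at most $\sum_{j<4z}2^{\lambda j}<2^{4z\lambda}$ events $E$.

Since $w/(4b)\ge6z\lambda$, we obtain
$$\Pr[\mathsf{trapped}]\le\frac{4zt}\ell+4\beta\Pr[\mathsf{mistake}]+2^{4z\lambda+z-6z\lambda}.$$
The last term is at most $2^{-z}<1/\ell$. So (1) holds with $8zt$ in place of $t$. ∎

### 4.3 Calculating the Lower Bound

**Lemma 4.5.** *For every $k\in\mathbb N$,*
$$\ell^{k+1}/n\le18\,(8z)^{k(k+1)/2}\,(192\lambda)^{k-1}.\tag{3}$$

*Proof.* Write $g=8z$ and use induction on $k$. If $\ell<2g^{k-1}$, then $k\ge2$. In passing from $k-1$ to $k$, the left side of (3) gains a factor $\ell$ and the right side gains the larger factor $192\lambda g^k$, so (3) holds.

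Otherwise, let $t_j=g^j\lfloor\ell/(2g^{k-1})\rfloor$ for $0\le j<k$, so that $\ell/(4g^{k-1-j})\le t_j\le\ell/2$. Start from the feasible pair $(t_0,t_0)$ and apply Lemma 4.3(b) $k-1$ times. This gives a feasible pair $(t_{k-1},w)$ with
$$w=t_0\prod_{j=0}^{k-2}\frac{t_j}{48\lambda}\ \ge\ \frac{(\ell/4)^k}{g^{k(k+1)/2-1}\,(48\lambda)^{k-1}}.$$
By Lemma 4.3(a), $w<36zn/\ell=\frac92\,gn/\ell$. Rearranging gives (3). ∎

**Theorem 4.6.** *Let $\delta\le\ell/(2^7n)$. If an adversarially robust random tape algorithm solves $\mathrm{MIF}(n,\ell)$ with error $\delta$ in $z$ bits, then*
$$z=\Omega\Big(\max_{k\in\mathbb N}\big(\ell^{k+1}/n\big)^{2/(k^2+3k-2)}\Big)=\Omega\big(\ell^{\frac{15}{32}\log_n\ell}\big).$$
*Moreover, $z=\Omega(M/(\log n)^{1/3})$.*

*Proof.* Let $K=k(k+1)/2$. The right side of (3) is at most $(144z)^K(192\lambda)^{k-1}$. Using $\lambda\le z$ gives
$$\ell^{k+1}/n\le(192z)^{(k^2+3k-2)/2},$$
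which is the first bound. Using instead $\lambda\le\lceil\log n\rceil$ and $(k-1)/K\le1/3$ gives $M\le144z\,(192\lceil\log n\rceil)^{1/3}$, which is the last.

For the closed form, write $n=\ell^r$, and let $k+1\ge2$ be an integer nearest to $2r$. Then
$$64\,r(k+1-r)\ge16(k+1)^2-4=15(k^2+3k-2)+(k-6)(k-7).$$
The last product is nonnegative for integer $k$. Therefore $\frac{2(k+1-r)}{k^2+3k-2}\ge\frac{15}{32r}$, as required. ∎

### 4.4 Remarks on the Lower Bound

Theorem 5.6 of [CS24] gives, for a suitable integer $d\ge2$, a robust random tape algorithm with error $\delta$ and space
$$O\Big(\Big\lceil\big(4^{d+1}\ell^d/n\big)^{2/(d^2-d)}\Big\rceil\log^2\ell+\log\tfrac1\delta\cdot\log\ell\Big).$$
Taking $k=d-1$ shows that the quantity inside the ceiling is at most $64M$. Also $M\ge1$. So for $n^{-O(1)}\le\delta\le\ell/(2^7n)$, the space complexity is $M$ up to $\mathrm{polylog}(n)$ factors. This completes Result 2.

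The proof must fail for random oracle algorithms, and it does so in the third case of Lemma 4.4. Given only the state, future outputs can still be correlated with $X$ through the oracle.

## 5 The Pseudo-Deterministic and Random Seed Lower Bounds

Fix a pseudo-deterministic $z$-bit random oracle algorithm with error $0<\delta\le1/3$. Let $\Pi:[n]^\ell\to[n]$ give its canonical outputs, and let $N$ be the size of the range of $\Pi$. Then
$$\ell<N\le\min(n,2^{z+1}).\tag{4}$$
The first inequality holds because no stream can contain the whole range. For the second, choose one stream for each value of $\Pi$. Some fixing of the oracle answers at least $2N/3$ of these canonically, and it has at most $2^z$ outputs.

Run $p$ independent copies and take the most common answer. On each stream, the result differs from $\Pi$ with probability at most $(4\delta(1-\delta))^{p/2}\le\delta^{p/20}$. Choose $p=O(1+\log N/\log(1/\delta))$ so that this is at most $1/(32N^2)$. Call the resulting $pz$-bit algorithm $\mathcal B$, and set
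$$d:=\lceil2\log(2N/\ell)\rceil,\qquad t:=pz+d+2.$$

### 5.1 Obtaining a Pseudo-Deterministic Lower Bound

**Lemma 5.1.** *We have $dt>\ell/2$.*

*Proof.* Suppose not, and let $u=\ell-dt\ge\ell/2$. The following procedure takes a function $f:[n]^\ell\to[n]$, a level $j$, and a prefix $x$ of length $(d-j)t$. Here $1^a$ denotes $a$ copies of the item 1.

> **Listing 2.** $\mathrm{Collect}(f,x,j)$:
>
> 1. If $j=0$, compute $e_i=f(x\circ\langle e_0,\ldots,e_{i-1}\rangle\circ1^{u-i})$ for $i=0,\ldots,u$, and return $\{e_0,\ldots,e_u\}$.
> 2. Let $Q=\mathrm{Collect}(f,x\circ1^t,j-1)$.
> 3. Let $y$ be a sequence of $t$ independent uniform samples from $Q$.
> 4. Let $Q'=\mathrm{Collect}(f,x\circ y,j-1)$, and return $Q\cup Q'$.

Run it at level $d$ with the empty prefix. Say that a call with $j\ge1$ is *unlucky* if $Q'$ contains at least half of $Q$ but no item of $y$.

First let $f$ be computed by a fixed deterministic $pz$-bit machine. In a given call, fix everything before line 3, together with the coins to be used in line 4. Then $Q'$ depends on $y$ only through the machine's state after $x\circ y$, so it has at most $2^{pz}$ possible values. Each value containing at least half of $Q$ avoids $y$ with probability at most $2^{-t}$. There are fewer than $2^d$ calls with $j\ge1$, so the probability that any is unlucky is at most $2^{d+pz-t}=1/4$.

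Now draw $f$ from $\mathcal B$, and run the procedure on both $f$ and $\Pi$ with the same coins. The run on $\Pi$ evaluates at most $2^d(u+1)\le8N^2$ streams, and these are independent of $f$. With probability at least $3/4$, the function $f$ agrees with $\Pi$ on all of them, and the two runs coincide. Hence some run on $\Pi$ has no unlucky call.

In that run, every call returns a set disjoint from its prefix, because $\Pi$ is always correct. For the same reason, each call at level 0 returns $u+1$ distinct items. At higher levels $Q'$ avoids $y$, so it contains less than half of $Q$, and $|Q\cup Q'|\ge|Q'|+|Q|/2$. The final set therefore has size at least
$$(3/2)^d(u+1)>\frac{2N}{\ell}\cdot\frac\ell2=N.$$
But it lies in the range of $\Pi$, a contradiction. ∎

The next theorem implies Theorem 6.9 of [CS24].

**Theorem 5.2.** *For $0<\delta\le1/3$, pseudo-deterministic random oracle algorithms for $\mathrm{MIF}(n,\ell)$ with error $\delta$ need space*
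$$\Omega\left(\min\left(\frac{\ell}{\log\frac{2n}\ell}+\sqrt\ell,\ \ \frac{\ell\log\frac1\delta}{\log\frac{2n}\ell\cdot\log n}+\Big(\ell\log\frac1\delta\Big)^{1/3}\right)\right).$$
*If $\delta\le1/n$, the first expression in the minimum is itself a lower bound.*

*Proof.* By (4), $d=O(z)$, so Lemma 5.1 gives $pz\log(2N/\ell)=\Omega(\ell)$. If $N\le1/\delta$, then $p=O(1)$ and $z\log(2N/\ell)=\Omega(\ell)$. Otherwise,
$$z\log(2N/\ell)\log N=\Omega(\ell\log(1/\delta)).$$
In each case, substituting $N\le n$ gives the first summand, and substituting $N\le2^{z+1}$ gives the second. ∎

### 5.2 Implications for Random Seed Algorithms

As in [CS24], we use two results of Stoeckl [Sto23]. Suppose a robust $z$-bit random seed algorithm solves $\mathrm{MIF}(n,\ell)$ with error at most $1/6$. Then $z=\Omega(\ell^2/n)$. Moreover, $z$ is at least the space needed to solve $\mathrm{MIF}(n,\lfloor\ell/(2z+2)\rfloor)$ pseudo-deterministically with error $1/3$.

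**Corollary 5.3.** *Every such algorithm has $z=\Omega\big(\ell^2/n+\sqrt\ell/\log n+\ell^{1/4}\big)$.*

*Proof.* We may assume $2z+2\le\ell/2$, since otherwise $z=\Omega(\ell)$. Theorem 5.2 then gives $z=\Omega\big(\ell/(z\log^2n)+(\ell/z)^{1/3}\big)$. Solving for $z$ yields the last two terms. ∎
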